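\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\DD}{{\bf D}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

\title[Quadratic equations in $\mathrm{Diff}(\CC,0)$]{Artin Approximation for Quadratic Equations in the Group of Holomorphic Germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we compare the formal and the convergent solutions of the equations in $\mathrm{Diff}(\CC,0)$ in which every unknown occurs twice. We show that every formal solution is tangent, to any prescribed order, to a convergent one, except in three classical problems: conjugacy, square roots, and factorization into two involutions. In particular, formal representations of surface groups are limits of convergent ones, and there is no analytic obstruction to choosing germs with trivial product in three or more given conjugacy classes of infinite order. Moreover, the formal factorization theorems of Kasner and O'Farrell hold for convergent germs with the same number of factors. This answers, in one variable, a question of O'Farrell and Zaitsev.
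\end{abstract}

\maketitle

\section{Introduction.}
A quadratic equation in the group $G=\mathrm{Diff}(\CC,0)$ of germs of biholomorphisms is an equation
\begin{equation}\label{word}
W(x_1,\dots,x_m)=y_d\circ\cdots\circ y_1=\id,
\end{equation}
where each letter $y_j$ is either a given element of $G$ or one of the symbols $x_i^{\pm1},$ and each unknown occurs exactly twice. An invertible change of unknowns, which follows the classification of surfaces (cf. \cite{CE}), reduces the study of \eqref{word} to that of the standard equations
\begin{align}
[a_1,b_1]\cdots[a_\gamma,b_\gamma]\;x_1c_1x_1^{-1}\cdots x_nc_nx_n^{-1}&=\id,\qquad \gamma\geq0,\label{ori}\\
a_1^2\cdots a_\gamma^2\;x_1c_1x_1^{-1}\cdots x_nc_nx_n^{-1}&=\id,\qquad \gamma\geq1.\label{nori}
\end{align}
Here $n\geq0,$ the coefficients $c_j\in G$ are different from the identity, and the unknowns are $a_i,b_i,x_j.$ These are the relations satisfied by the holonomy of a leaf of genus $\gamma$ with $n$ punctures, when the analytic class of the return map around each puncture is prescribed.\\

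\noindent\emph{Notation.} Products and powers are taken for composition, and $[a,b]=aba^{-1}b^{-1}.$ The group of formal diffeomorphisms is $\Gh.$ We write $f\equiv_k g$ if $f-g=O(z^{k+1}),$ and $G_k,\Gh_k$ are the subgroups defined by $f\equiv_k\id.$ The elements of $\Gh_p\setminus\Gh_{p+1},$ $p\geq1,$ are said to have level $p.$ An involution is an element of order exactly two. The open disk of radius $r$ about the origin is $\DD_r.$\\

\noindent\emph{The approximation problem.} By Artin's theorem, the formal solutions of an analytic system of equations can be approximated by convergent ones (cf. \cite{Ar}). That theorem does not apply when the unknown series are composed with one another.

\begin{definition}
A solution $\hat x\in\Gh^m$ of \eqref{word} is ``approximable'' if for every $k$ there is a solution $x\in G^m$ with $x_i\equiv_k\hat x_i$ for all $i.$
\end{definition}

The simplest quadratic equations may have formal solutions and no convergent one. This happens for the conjugacy of parabolic germs and for the extraction of square roots (cf. \cite{Ec}, \cite{Vo}), and also for the factorization into two involutions (cf. \cite{AO}). The obstructions come from the \'Ecalle--Voronin moduli, and there are infinitely many of them.

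On the other hand, if some $c_j$ has a multiplier of modulus different from $1,$ or of Brjuno type, then the linearization theorems solve the equation at once. Koenigs' theorem is used in a similar way by S. Cantat, D. Cerveau, V. Guirardel and J. Souto to build representations of surface groups in $G$ (cf. \cite{CCGS}). They also show that faithful real formal representations are realized by $C^\infty$ germs. Linearization gives no information when all the multipliers are roots of unity, for instance. We prove that the three classical problems are the only exceptions, whatever the multipliers.

\begin{theorem}\label{main}
Every formal solution of \eqref{ori} or \eqref{nori} is approximable, unless the equation is one of the following:
\begin{enumerate}
\item[(i)] \eqref{ori} with $\gamma=0,$ $n=2,$ and $c_1,c_2$ of infinite order;
\item[(ii)] \eqref{nori} with $\gamma=1,$ $n=1,$ and $c_1$ of infinite order;
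\item[(iii)] \eqref{ori} with $\gamma=0,$ $n=3,$ two of the $c_j$ being involutions and the third of infinite order.
\end{enumerate}
In each of these three cases, there are coefficients for which the equation has a formal solution and no convergent solution.
\end{theorem}

\noindent\emph{The realization problem.} The local holonomies of a foliation at its singular points on an invariant projective line have trivial product. Conversely, such a tuple of germs is the starting point for constructing singularities by gluing (cf. \cite{LN}, \cite{IY}). One is thus led to ask which analytic classes can occur together. This is the analogue for germs of the Deligne--Simpson problem for matrices. Theorem \ref{main} shows that the answer depends only on the formal classes.

\begin{corollary}\label{realiz}
\textup{(a)} Let $c_1,\dots,c_n\in G\setminus\{\id\},$ $n\geq3,$ be germs which are not as in case \textup{(iii)}. If some conjugates of $c_1,\dots,c_n$ in $\Gh$ have trivial product, then so do some conjugates in $G.$

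\textup{(b)} In particular, germs $c_j=z+z^2+(1-\iota_j)z^3+\cdots,$ $1\leq j\leq n,$ $n\geq 3,$ have analytic conjugates with trivial product if and only if there are $\xi_j\in\CC^*$ with $\sum\xi_j=\sum\iota_j\xi_j^2=0.$

\textup{(c)} Every representation in $\Gh$ of the fundamental group of a closed surface, possibly with cone points, agrees to any given order with a representation in $G.$
\end{corollary}

\noindent\emph{The factorization problem.} In 1916, E. Kasner described the formal series which are products of involutions (cf. \cite{Ka}). A. G. O'Farrell completed the formal theory and extended it to products of reversible elements, that is, elements conjugate to their inverses (cf. \cite{OF}). O'Farrell and D. Zaitsev treated formal maps in several variables, and recorded as open, even in one variable, whether such factorizations exist for convergent series (cf. \cite{OZ}). Commutators in $G$ and $\Gh$ are studied in \cite{CD}. For $f=f_1z+f_2z^2+f_3z^3+\cdots,$ put $S(f)=f_3/f_1-(f_2/f_1)^2.$

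\begin{corollary}\label{factor}
Let $f\in G.$
\begin{enumerate}
\item[(a)] $f$ is a product of three (resp. four) involutions of $G$ if and only if $S(f)=0$ and $f'(0)=-1$ (resp. $f'(0)=1$).
\item[(b)] $f$ is a product of two reversible elements of $G$ if and only if $f'(0)=\pm1.$
\item[(c)] $f$ is a commutator of two elements of $G_p,$ $p\geq1,$ if and only if $f\in G_{2p+1}.$
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{main} uses Newton's method on shrinking domains (cf. \cite{Mo}), and the main task is to solve the linearized equation. We write its right hand side as an integral of Cauchy kernels. Since each unknown occurs twice, a pole can be moved by the holonomy without splitting into several poles, and we move it away, in the spirit of Runge's theorem. In the exceptional cases the holonomy group is virtually cyclic, and some poles may be trapped. If the group is not solvable, two parabolic elements and their commutator carry every point away from the origin. The transversality of such elements is familiar from the work of I. Nakai (cf. \cite{Na}). A formal argument then reduces the theorem to the non-solvable case.

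\section{The holonomy group of a solution.}
Let $W=y_d\cdots y_1$ be any word in the unknowns and in constants, and let $x\in\Gh^m.$ Put $u_0=\id$ and $u_j=y_j(x)\,u_{j-1},$ so that $u_d=W(x).$ Let $\Jj$ be the set of positions occupied by unknowns. For $j\in\Jj$ write $y_j=x_{i(j)}^{\ep_j},$ and define
\begin{equation}\label{anchor}
\alpha_j=u_{j-1}\ \text{ if }\ep_j=1,\qquad \alpha_j=u_j\ \text{ if }\ep_j=-1.
\end{equation}
A vector field $X(z)\partial/\partial z$ is identified with the function $X.$ Thus $\alpha^*X=(X\circ\alpha)/\alpha',$ and we write $\alpha_*=(\alpha^{-1})^*.$

Replace each $x_i$ by $x_i\circ\exp X_i,$ where $X_i=O(z^2).$ The identity $\exp X\circ\alpha=\alpha\circ\exp(\alpha^*X)$ shows, by induction on $j,$ that $u_j$ is replaced by
\begin{equation}\label{variation}
u_j\circ\exp Y_j\circ\cdots\circ\exp Y_1,\qquad
Y_j=\begin{cases}\ep_j\,\alpha_j^*X_{i(j)},& j\in\Jj,\\ 0,& j\notin\Jj.\end{cases}
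\end{equation}
The linearized operator is therefore
$$\Ll X=\sum_{j\in\Jj}\ep_j\,\alpha_j^*X_{i(j)},\qquad X=(X_1,\dots,X_m).$$

Suppose now that $W$ is quadratic. For $j\in\Jj,$ let $j^*$ be the other position of the same unknown, and put
$$t_j=\alpha_{j^*}^{-1}\alpha_j,\qquad \kappa_j=-\ep_j\ep_{j^*}.$$
Notice that $t_{j^*}=t_j^{-1}.$

\begin{definition}
The ``holonomy group'' of $x$ is the subgroup of $\Gh$ generated by the $t_j,$ $j\in\Jj.$
\end{definition}

\begin{lemma}\label{holo}
For the equations \eqref{ori} and \eqref{nori}, the holonomy group is the group generated by the $a_i,$ the $b_i$ and the $x_jc_jx_j^{-1}.$
\end{lemma}
\begin{proof}
The word is a product of blocks $xcx^{-1},$ $a^2$ and $[a,b].$ Let $v$ be the product of the blocks to the right of a given one. Up to inversion, the block $xcx^{-1}$ contributes the generator $v^{-1}xcx^{-1}v,$ and the block $a^2$ contributes $v^{-1}av.$ The block $[a,b]$ contributes $v^{-1}(ba)a(ba)^{-1}v$ and $v^{-1}(ba)b(ba)^{-1}v,$ which generate $v^{-1}\langle a,b\rangle v.$ The conclusion follows by induction on the blocks, from right to left.
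\end{proof}

\begin{theorem}\label{nonsolv}
A formal solution of a quadratic equation is approximable whenever its holonomy group is not metabelian.
\end{theorem}

For subgroups of $\Gh,$ being metabelian is equivalent to being solvable (cf. \cite[\S6]{IY}).

\section{Proof of Theorem \ref{nonsolv}.}
Fix the formal solution $\hat x$ and the order $k$ of approximation.

\subsection{Expanding words.}
If $f=z+az^{p+1}+\cdots$ and $g=z+bz^{p'+1}+\cdots,$ with $p,p'\geq1,$ then
\begin{equation}\label{bracket}
[g,f]=z+(p'-p)\,ab\,z^{p+p'+1}+\cdots.
\end{equation}
The derived subgroup of the holonomy group lies in $\Gh_1$ and is not abelian. A nontrivial commutator of two of its elements has a larger level than both. Hence the holonomy group contains elements $f,g$ as above, with $ab\neq0$ and $p<p'.$ Put $P=p+p'.$

Write the six elements $f^{\pm1},g^{\pm1},[g,f]^{\pm1}$ as words in the letters $t_j.$ Let $\Hh$ be this set of words, and let $\ell$ bound their lengths. Each $h\in\Hh$ has an expansion $z+a_hz^{p_h+1}+\cdots,$ with $a_h\neq0$ and $p_h\leq P.$ If $|v|=|w|=1$ and $|\mathrm{Re}\,v|,|\mathrm{Re}\,w|<1/2,$ then $|\mathrm{Re}\,vw|>1/2.$ Therefore, by \eqref{bracket}, for every $z\neq0$ there is $h\in\Hh$ such that
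\begin{equation}\label{direction}
\mathrm{Re}(a_hz^{p_h})\geq\tfrac12|a_h||z|^{p_h}.
\end{equation}

We fix integers
$$\mu\geq\max\{k+1,P+2\},\qquad M=\mu+P.$$
Two more integers $L>3(P+2)$ and $N\geq M$ will be chosen later, in this order. Let $x^0$ be the tuple of Taylor polynomials of degree $N$ of $\hat x.$ The objects attached to $x^0$ carry the superscript $0.$ They are convergent, we have $u_d^0=\id+O(z^{N+1}),$ and $h^0=z+a_hz^{p_h+1}+\cdots$ for $h\in\Hh.$

Choose $0<R<1$ and $\Lambda\geq2$ so that the $u_j^0$ and the $t_j^0$ are univalent and $\Lambda$-bi-Lipschitz on $\DD_{2R}.$ By \eqref{direction}, if $r\leq R\Lambda^{-\ell-1}$ is small enough, then for $0<|z|\leq r$ there is $h=h_z\in\Hh$ with
\begin{equation}\label{expand}
\Big|\frac{h^0(z)}{z}\Big|\geq1+\tfrac14|a_h||z|^{p_h},\qquad
|(h^0)'(z)|\leq1+(P+2)|a_h||z|^{p_h}\leq\Big|\frac{h^0(z)}{z}\Big|^{4P+8}.
\end{equation}

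\noindent\emph{Notation.} The last parameter to be chosen is a small radius $\rho>0.$ The letters $c,C$ denote positive constants which may depend on all the data above, including $L$ and $N,$ but not on $\rho$ or on the variables introduced below. A quantity is \emph{moderate} if it is bounded by $C\rho^{-K},$ where the exponent $K$ depends only on $P$ and $\mu.$ In particular, $K$ does not depend on $L$ or $N.$

\subsection{The domains.}
A word $h_z$ moves $z$ outwards, but its successive letters need not do so. For this reason, we remove the intermediate points from the disk $\DD_\rho.$ Put
$$\delta=\rho^{P+2},\qquad \delta_0=0,\qquad \delta_{\nu+1}=\Lambda\delta_\nu+4\delta.$$
For $\rho\leq|z|\leq r,$ let $z=z_0,z_1,\dots,z_l=h_z^0(z)$ be the successive images of $z$ under the letters of $h_z,$ where $l=l(z)\leq\ell.$ Define
$$B=\DD_\rho\setminus\bigcup_{\rho\leq|z|\leq r}\ \bigcup_{\nu=0}^{l(z)}\{\zeta:|\zeta-z_\nu|\leq\delta_\nu\}.$$
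Since $|z_\nu|\geq\Lambda^{-\ell}\rho$ and $\delta_\ell\leq C\delta,$ the set $B$ contains a disk $\DD_{c\rho}.$

Tile the plane with the closed squares of side $\delta$ centered at the points of $\delta\ZZ[i],$ and keep those which meet $B.$ For $0.6\,\delta\leq s\leq0.9\,\delta,$ let $U_s$ be the union of the concentric open squares of side $2s.$ This set need not be connected. The following properties are immediate:
\begin{itemize}
\item $B\subset U_s\subset\DD_{2\rho},$ and $U_s$ lies within distance $2\delta$ of $B;$
\item $U_s$ contains the closed disk of radius $\sigma$ about any point of $U_{s-\sigma};$
\item $\partial U_s$ is a finite union of segments, of moderate total length.
\end{itemize}
We shall also need that
\begin{equation}\label{chord}
\begin{array}{l}
\text{two points $z,q\in U_s$ with $|z-q|<\delta/5$ are joined in $U_s$}\\
\text{by a path of length at most $2|z-q|.$}
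\end{array}
\end{equation}
Indeed, two of the open squares either meet or are at distance at least $\delta/5.$ If the squares containing $z$ and $q$ meet, then their intersection contains a point whose real and imaginary parts lie between those of $z$ and $q.$ Join this point to $z$ and to $q$ by segments.

\begin{lemma}\label{escape}
For every $q\in\DD_{3\rho}\setminus B$ there are positions $j_1,\dots,j_T\in\Jj$ such that the points $q_0=q,$ $q_\nu=t^0_{j_\nu}(q_{\nu-1})$ have the following properties.
\begin{enumerate}
\item[(a)] $c\rho\leq|q_\nu|\leq R/\Lambda$ for all $\nu,$ and $|q_T|\geq r.$
\item[(b)] For $\nu\geq1,$ $\mathrm{dist}(q_\nu,B)\geq4\delta.$ In particular, $\mathrm{dist}(q_\nu,U_s)\geq2\delta.$
\item[(c)] The length $T$ and the derivatives $(t^0_{j_\nu}\cdots t^0_{j_1})'(q),$ $\nu\leq T,$ are moderate.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $|\zeta-z_\nu|\leq\delta_\nu,$ with $\nu<l(z).$ The next letter of $h_z$ sends $\zeta$ to a point within $\Lambda\delta_\nu=\delta_{\nu+1}-4\delta$ of $z_{\nu+1}.$ This point is at distance at least $4\delta$ from $B.$ So we can apply all the remaining letters of $h_z$ while respecting (b), and we arrive within $\delta_l$ of $z_l.$ By \eqref{expand},
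\begin{equation}\label{gain}
|z_l|\geq|z|+c\rho^{P+1}.
\end{equation}
Since $\delta_\ell\leq C\rho^{P+2},$ all the points within $\delta_l$ of $z_l$ have modulus at least $\rho.$

If $|q|<\rho,$ then $q$ lies in one of the removed disks, necessarily with $\nu<l(z).$ The procedure above takes it, in at most $\ell$ steps, to a point of modulus between $\rho$ and $\Lambda^\ell\rho.$ From any point $z$ with $\rho\leq|z|<r$ we apply the whole word $h_z,$ and we repeat this until a word ends at a point of modulus at least $r.$ By \eqref{gain}, at most $C\rho^{-P-1}$ words are used. This proves (a), (b) and the bound for $T.$

By \eqref{expand}, the bounds for the derivatives of the complete words telescope, and their product is at most $(R/\rho)^{4P+8}.$ An initial part of the path contains at most two incomplete words, which contribute at most $\Lambda^{2\ell}.$
\end{proof}

For fixed $\rho,$ only finitely many sequences $(j_\nu)$ are involved, and for each of them (a), (b), (c) are closed conditions on $q.$ Taking the first suitable sequence in some list, we may suppose that the path is a Borel function of $q.$

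\subsection{The linearized equation.}
Let $\|\cdot\|_s$ be the supremum norm on $U_s,$ and let $\Bb_s$ be the Banach space of the bounded holomorphic functions on $U_s$ which are $O(z^M)$ at the origin. A system $u_0,\dots,u_d$ of holomorphic functions on $U_s$ is called ``admissible'' if
$$u_j-u_j^0=O(z^\mu),\qquad \|(u_j-u_j^0)^{(\nu)}\|_s\leq\rho^L\quad\text{for }\nu=0,1,2.$$
It defines functions $\alpha_j$ on $U_s$ by \eqref{anchor}, and hence an operator $\Ll.$

\begin{proposition}\label{linear}
There is $L,$ depending only on $P$ and $\mu,$ for which the following holds for every $N\geq M$ and all small $\rho.$ Let $0.6\,\delta\leq s-\sigma<s\leq0.9\,\delta,$ let $(u_j)$ be admissible on $U_s,$ and let $E\in\Bb_s.$ Then there are convergent germs $X_i=O(z^\mu),$ and holomorphic functions $Y_j$ on $U_{s-\sigma}$ equal to $\ep_j\alpha_j^*X_{i(j)}$ near the origin, such that
$$\sum_{j\in\Jj}Y_j=E\ \text{ on }U_{s-\sigma},\qquad \|Y_j\|_{s-\sigma}\leq\rho^{-L}\sigma^{-1}\|E\|_s.$$
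\end{proposition}

The proof needs two lemmas. The first one deals with finitely many Taylor coefficients.

\begin{lemma}\label{jets}
For $M\leq\nu<M+L,$ there is a tuple of polynomials $X=O(z^\mu)$ with $\Ll^0X=z^\nu+O(z^{M+L}).$
\end{lemma}
\begin{proof}
Let $Z$ be a germ of vector field. If $X_{i(j)}=\ep_j(\alpha^0_j)_*Z$ and the other components of $X$ vanish, then $\Ll^0X=Z-\kappa_j(t_j^0)_*Z.$ Apply this successively to the letters of the word $h=f^2.$ The product of the signs $\kappa_j$ is $1,$ so that $Z-h^0_*Z$ is the image of a tuple which vanishes at least to the same order as $Z.$ For $Z=z^{\nu-p},$ where $\nu-p\geq\mu,$ we have
$$Z-h^0_*Z=2a(\nu-2p-1)z^\nu+\cdots,$$
and the coefficient is not zero because $\nu\geq2P+2.$ It remains to solve a triangular system and to truncate.
\end{proof}

The second lemma describes the behavior under pullback of the Cauchy kernel
$$Q_q(z)=\Big(\frac zq\Big)^M\frac1{q-z}.$$

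\begin{lemma}\label{kernel}
Let $\alpha$ be one of the functions of an admissible system on $U_s,$ and $\alpha^0$ the corresponding function for $x^0.$ Then $\alpha$ is univalent, and
\begin{equation}\label{pull}
\alpha'(q)^2\,\alpha^*Q_{\alpha(q)}(z)=Q_q(z)+(z/q)^MF_\alpha(z,q),
\end{equation}
with $F_\alpha$ holomorphic on $U_s\times U_s.$ The same formula holds for $\alpha^0,$ with $F_{\alpha^0}$ holomorphic and bounded by $C$ on $\DD_R\times\DD_R.$ Moreover, $|F_\alpha-F_{\alpha^0}|\leq C\rho^L\delta^{-3}$ on $U_s\times U_s.$
\end{lemma}
\begin{proof}
Put $\phi(z)=\alpha(z)/z,$ and denote divided differences by square brackets. The left hand side of \eqref{pull} equals $Q_q(z)\,\theta_1^M\theta_2\theta_3,$ where
$$\theta_1=\frac{\phi(z)}{\phi(q)},\qquad \theta_2=\frac{\alpha'(q)}{\alpha[z,q]},\qquad \theta_3=\frac{\alpha'(q)}{\alpha'(z)}.$$
The quotients $(\theta_\nu-1)/(q-z)$ are, respectively,
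\begin{equation}\label{quot}
-\frac{\phi[z,q]}{\phi(q)},\qquad\frac{\alpha[z,q,q]}{\alpha[z,q]},\qquad\frac{\alpha'[z,q]}{\alpha'(z)}.
\end{equation}
Thus $F_\alpha=(\theta_1^M\theta_2\theta_3-1)/(q-z)$ is a fixed polynomial in $q-z$ and in the quantities \eqref{quot}. For $\alpha^0,$ the numerators in \eqref{quot} are bounded on $\DD_R\times\DD_R,$ and the denominators have modulus at least $1/\Lambda.$

Put $e=\alpha-\alpha^0.$ The functions $e,e',e''$ are bounded by $\rho^L$ on $U_s.$ By the maximum principle on $\DD_{c\rho},$ the function $e/z$ and its derivative are bounded by $C\rho^{L-2}.$ It follows that the numerators and denominators in \eqref{quot} change by at most $C\rho^L\delta^{-3}$ when $\alpha^0$ is replaced by $\alpha.$ This is clear if $|z-q|\geq\delta/5,$ and otherwise it follows by integration along the path \eqref{chord}. Since $L>3(P+2),$ the denominators stay away from zero, and the lemma follows.
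\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Let $\Gamma$ be the oriented boundary of $U_{s-\sigma/2}.$ Fix $q\in\Gamma\subset U_s\setminus B,$ and take the path given by Lemma \ref{escape}.

\emph{Step 1: moving the pole.} For $1\leq\nu\leq T,$ and writing $j=j_\nu,$ put
$$w_\nu=\alpha_j^0(q_{\nu-1})=\alpha^0_{j^*}(q_\nu),\qquad
\lambda_\nu=\kappa_j\,(t_j^0)'(q_{\nu-1})^2\,\lambda_{\nu-1},\qquad\lambda_0=1.$$
The numbers $\lambda_\nu$ are moderate. Let $X^{(\nu)}$ be the tuple whose only nonzero component has index $i(j)$ and equals
$$\ep_j\,\lambda_{\nu-1}\,(\alpha_j^0)'(q_{\nu-1})^2\,Q_{w_\nu}.$$
Since the word is quadratic, $\Ll^0X^{(\nu)}$ has exactly two terms, those of the positions $j$ and $j^*.$ By \eqref{pull},
$$\Ll^0X^{(\nu)}=\lambda_{\nu-1}Q_{q_{\nu-1}}-\lambda_\nu Q_{q_\nu}+z^Mv_\nu,$$
with $v_\nu$ holomorphic and moderate on $\DD_R.$ The sum over $\nu$ telescopes. As $|q_T|\geq r$ and $T$ is moderate, we obtain
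$$\Ll^0\sum_\nu X^{(\nu)}=Q_q+z^Mv,$$
with $v$ holomorphic and moderate on $\DD_{r/2}.$ We remove the first $L$ Taylor coefficients of $v$ by subtracting a linear combination, with moderate coefficients, of the fixed polynomial tuples of Lemma \ref{jets}. The result is a tuple of rational functions $X_q^0=O(z^\mu)$ such that
\begin{equation}\label{model}
\Ll^0X_q^0=Q_q+z^{M+L}\tilde v,
\end{equation}
with $\tilde v$ holomorphic and moderate on $\DD_{r/2}.$

\emph{Step 2: passing from $\Ll^0$ to $\Ll.$} Define $X_q$ by a single change in $X^0_q.$ For $j=j_1,$ the nonzero component of $X^{(1)}$ is replaced by $\ep_j\alpha_j'(q)^2Q_{\alpha_j(q)}.$ We compare $\Ll X_q$ with $\Ll^0X^0_q$ on $U_s,$ term by term.

The term of $X^{(1)}$ at the position $j_1$ is given by \eqref{pull}. Its singular part $Q_q$ is unchanged, and its regular part changes by at most $C\rho^L\delta^{-3}.$

Every other term which contains a kernel is a moderate multiple of some $\alpha_j^*Q_w,$ where $|w-\alpha_j^0(q_\nu)|\leq\rho^L$ for some $\nu\geq1.$ By Lemma \ref{escape}, we have $|w|\geq c\rho$ and $|w-\alpha_j(z)|\geq c\delta$ on $U_s.$ So this term is holomorphic and moderate on $U_s,$ and it changes by at most $\rho^L$ times a moderate quantity. The same holds for the terms coming from the polynomials.

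The number of terms is moderate. Hence \eqref{model} gives
\begin{equation}\label{error}
\Ll X_q=Q_q+e_q,\qquad \|e_q\|_s\leq C\rho^{L-K},
\end{equation}
where $e_q$ is holomorphic on the whole of $U_s,$ and $K$ depends only on $P$ and $\mu.$ Furthermore, $e_q=O(z^M).$ Indeed, the kernels are $O(z^M),$ and the polynomial part $X=O(z^\mu)$ satisfies $\Ll^0X=O(z^M)$ and $(\Ll-\Ll^0)X=O(z^{2\mu-1}),$ where $2\mu-1\geq M.$

\emph{Step 3: integration.} For $\widetilde E\in\Bb_s,$ put
$$A\widetilde E=\frac1{2i\pi}\int_\Gamma\widetilde E(q)\,e_q\,dq.$$
As $\Gamma$ has moderate length, $A$ is an operator of $\Bb_s$ into itself of norm at most $C\rho^{L-K},$ after increasing $K.$ This bound does not depend on $\sigma.$ If $L>K$ and $\rho$ is small, then $\|A\|\leq1/2.$ Take $\widetilde E=(1+A)^{-1}E,$ and define
$$X=\frac1{2i\pi}\int_\Gamma\widetilde E(q)\,X_q\,dq,\qquad
Y_j=\frac{\ep_j}{2i\pi}\int_\Gamma\widetilde E(q)\,\alpha_j^*(X_q)_{i(j)}\,dq.$$
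The poles of $X_q$ have modulus at least $c\rho,$ so $X$ is holomorphic near the origin, and $X=O(z^\mu).$ The $Y_j$ are holomorphic on $U_{s-\sigma/2}$ and have the required germs. By \eqref{error} and Cauchy's formula for $\widetilde E/z^M,$ their sum is $\widetilde E+A\widetilde E=E.$

Finally, $|Q_q|\leq C/\sigma$ on $U_{s-\sigma},$ and all the other terms are moderate. Thus $\|Y_j\|_{s-\sigma}\leq C\rho^{-K}\sigma^{-1}\|E\|_s,$ after increasing $K$ once more. Since $K$ does not depend on $L,$ any $L>\max\{K,3(P+2)\}$ is suitable.
\end{proof}

\subsection{The iteration.}
Fix $L$ as in Proposition \ref{linear}, and put
$$L'=2L+3(P+2)+1,\qquad N=M+L+L',\qquad s_n=(0.6+0.3\cdot2^{-n})\,\delta.$$
We construct tuples $x^n\in G^m,$ with $x^n-x^0=O(z^\mu),$ and admissible systems $(u_j^n)$ on $U_{s_n}$ whose germs at the origin are the partial products of $W(x^n),$ in such a way that
\begin{equation}\label{induction}
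u_d^n-\id=O(z^M),\qquad \eta_n:=\|u_d^n-\id\|_{s_n}\leq\rho^N64^{-n}.
\end{equation}
This holds for $n=0$ if $\rho$ is small, because $u_d^0-\id=O(z^{N+1}).$

Suppose that step $n$ has been reached. Write $s=s_n$ and $\sigma=(s_n-s_{n+1})/4=\frac3{80}2^{-n}\delta.$ The derivative of $u_d^n$ is close to $1,$ so $E=(\id-u_d^n)/(u_d^n)'$ belongs to $\Bb_s$ and has norm at most $2\eta_n.$ Proposition \ref{linear} gives germs $X_i$ and functions $Y_j$ with
$$\|Y_j\|_{s-\sigma}\leq\beta:=2\rho^{-L}\sigma^{-1}\eta_n.$$
Put $Y_j=0$ for $j\notin\Jj.$ By \eqref{induction}, $d\beta\leq\sigma$ for small $\rho,$ uniformly in $n.$ The maps $\Phi_j=\exp Y_j\circ\cdots\circ\exp Y_1$ are therefore defined on $U_{s-3\sigma}.$ The trajectories involved stay within $d\beta$ of their initial point, and so in $U_{s-2\sigma},$ where $|Y_j'|\leq\beta/\sigma.$ Hence, on $U_{s-3\sigma},$
\begin{equation}\label{flows}
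|\Phi_j-\id|\leq d\beta,\qquad|\Phi_d-\id-E|\leq d^2\beta^2/\sigma.
\end{equation}
Define
$$x_i^{n+1}=x_i^n\circ\exp X_i,\qquad u_j^{n+1}=u_j^n\circ\Phi_j.$$
By \eqref{variation}, the germs of the $u_j^{n+1}$ are the partial products of $W(x^{n+1}).$ The changes in $x_i$ and $u_j$ are $O(z^\mu),$ and the choice of $E$ gives $u_d^{n+1}-\id=O(z^{2\mu-1})=O(z^M).$

The first two derivatives of the $u_j^n$ are bounded by $C.$ Taylor's formula and \eqref{flows} yield
$$\eta_{n+1}\leq C\beta^2/\sigma\leq\rho^{-L'}8^n\eta_n^2\leq\rho^N64^{-n-1}.$$
By Cauchy's estimates, $u_j^{n+1}-u_j^n$ and its first two derivatives are bounded on $U_{s_{n+1}}$ by
$$C\beta/\sigma^2\leq\rho^{-L'}8^n\eta_n\leq\rho^{N-L'}8^{-n}.$$
The sum of these bounds over all $n$ is less than $\rho^L.$ So the new system is admissible, and the induction goes on.\\

\noindent\emph{End of the proof of Theorem \ref{nonsolv}.} The functions $u_j^n$ converge uniformly on $\DD_{c\rho}$ to elements $u_j\in G,$ and $u_d=\id.$ For $j\in\Jj,$ the Taylor coefficients of $x^n_{i(j)}=(u_j^n\circ(u_{j-1}^n)^{-1})^{\ep_j}$ converge to those of the germ $x_{i(j)}=(u_j\circ u_{j-1}^{-1})^{\ep_j}\in G.$ In particular, the positions $j$ and $j^*$ give the same germ. Passing to the limit in the Taylor coefficients, we get $W(x)=\id.$ Finally, $x-\hat x=O(z^\mu),$ and $\mu>k.$\qed

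\section{Proof of Theorem \ref{main}.}
\subsection{Two formal lemmas.}
The first lemma is the classical finite determinacy of formal conjugacy classes.

\begin{lemma}\label{determ}
Let $c\in\Gh$ have infinite order. For every $k$ there is $k'$ such that every $\tilde c\equiv_{k'}c$ is conjugate to $c$ by an element of $\Gh_k.$ If $c$ has level $p$ and $k>p,$ one can take $k'=k+p.$
\end{lemma}
\begin{proof}
If $c'(0)$ is not a root of unity, this follows from formal linearization. Suppose that $c=z+az^{p+1}+\cdots$ has level $p.$ By \eqref{bracket}, conjugation by $z+bz^{p'+1}$ adds $(p'-p)ab\,z^{p+p'+1}+\cdots$ to $c.$ So the coefficients of degree larger than $k+p$ can be adjusted one after another, using $p'\geq k>p.$

In the remaining case some power $c^e$ has a level $p,$ and we may suppose that $k>p.$ If $\tilde c\equiv_{k+p}c,$ then a conjugation by an element of $\Gh_k$ gives $\tilde c^{\,e}=c^e,$ and we still have $\tilde c\equiv_kc.$ Now $c^{-1}\tilde c\in\Gh_k$ commutes with $c^e.$ By \eqref{bracket}, it is the identity.
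\end{proof}

The second lemma says that any relation can be broken by a very flat perturbation. Statements of this kind are due to J.-F. Mattei, J. Rebelo and H. Reis (cf. \cite{MRR}). We include a short proof of the version that we need.

\begin{lemma}\label{mixed}
Let $w$ be a nontrivial element of the free product $\Gh*\langle\varphi\rangle$ of $\Gh$ with an infinite cyclic group. For every $k\geq1$ there is $\varphi\in\Gh_k$ with $w(\varphi)\neq\id.$
\end{lemma}
\begin{proof}
Fix $k,$ and take a counterexample $w=g_s\varphi^{\ep_s}g_{s-1}\cdots g_1\varphi^{\ep_1}g_0,$ where $\ep_j=\pm1$ and $s\geq1$ is minimal. Conjugates of $w$ are counterexamples too, so we may suppose that either $\ep_1=-1,$ or all the $\ep_j$ are equal to $1.$ By minimality, the word is reduced.

Let $\alpha_1,\dots,\alpha_s$ be the words attached to the occurrences of $\varphi$ by \eqref{anchor}. For $i<j,$ the word $\alpha_j\alpha_i^{-1}$ is the subword $g_{j-1}\cdots g_i$ of $w,$ extended by the $i$-th occurrence if $\ep_i=1,$ and by the $j$-th occurrence if $\ep_j=-1.$ It is nontrivial because $w$ is reduced, and it has fewer than $s$ occurrences of $\varphi.$ So it is not identically equal to $\id$ on $\Gh_k.$ Its Taylor coefficients are polynomials in those of $\varphi.$ Hence there is $\varphi\in\Gh_k$ at which all the series $\alpha_j$ are distinct.

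Differentiate the identity $w(\varphi\circ\exp\tau X)=\id$ at $\tau=0,$ for $X=z^\nu$ and $\nu>k.$ By \eqref{variation},
$$\sum_{j=1}^s\frac{\ep_j}{\alpha_j'(z)}\,\big(\alpha_j(z)\big)^\nu=0,\qquad\nu=k+1,\dots,k+s,$$
where the powers are ordinary ones. This contradicts the nonvanishing of the Vandermonde determinant in $\CC[[z]].$
\end{proof}

\subsection{A coefficient has infinite order.}
Take a formal solution of \eqref{ori} or \eqref{nori}, and an order $k.$ Suppose that $c_{j_0}$ has infinite order. Let $e_1,\dots,e_s$ be the list of the $a_i,$ the $b_i$ and the $x_jc_jx_j^{-1}$ with $j\neq j_0.$ The existence of a solution excludes $s=0.$ If $s=1,$ we are in case (i) or (ii). If $s=2$ and both entries come from coefficients which are involutions, we are in case (iii). We leave these cases aside.

The equation expresses $x_{j_0}c_{j_0}x_{j_0}^{-1}$ as a word in the $e_\nu.$ By Lemma \ref{determ}, there is $k'\geq k$ with the following property. If the other unknowns are changed arbitrarily, keeping their $k'$-jets, then the equation can be restored by a change of $x_{j_0}$ which keeps its $k$-jet.

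We use this freedom twice. First, we give infinite order to all the $a_i$ and $b_i.$ An element of finite order $e$ is $\lambda z$ in a suitable formal coordinate, and we replace it by $\lambda z(1+z^{ek'}).$ Now the free product of the groups $\langle e_\nu\rangle$ has at least two factors, all nontrivial, and it is not $\ZZ/2*\ZZ/2.$ So it contains a free group of rank two.

Next, the elements $\varphi^\nu e_\nu\varphi^{-\nu},$ $1\leq\nu\leq s,$ generate a copy of this free product in $\Gh*\langle\varphi\rangle.$ Apply Lemma \ref{mixed} to a nontrivial element of its second derived subgroup. We get $\varphi\in\Gh_{k'}$ for which the series $\varphi^\nu e_\nu\varphi^{-\nu}$ generate a group that is not metabelian. Replace each $e_\nu$ by this conjugate. When $e_\nu=x_jc_jx_j^{-1},$ this means replacing $x_j$ by $\varphi^\nu x_j.$

We have obtained a formal solution with the same $k$-jet as the given one. By Lemma \ref{holo}, its holonomy group is not metabelian. Theorem \ref{nonsolv} then gives a convergent solution with this $k$-jet.

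\subsection{All the coefficients have finite order.}
This includes the case $n=0.$ By Theorem \ref{nonsolv}, we may suppose that the holonomy group $H$ is metabelian. We use the formal classification of such groups (cf. \cite{CM}, \cite[\S6]{IY}). A finitely generated metabelian subgroup of $\Gh$ is conjugate to a subgroup of one of the groups
$$\{az(1+bz^p)^{-1/p}:a\in\CC^*,\ b\in\CC\},\qquad
\Big\{\zeta\cdot\exp\Big(\frac{\tau z^{p+1}}{1+\lambda z^p}\frac{\partial}{\partial z}\Big):\zeta^p=1,\ \tau\in\CC\Big\},$$
for some $p\geq1$ and $\lambda\in\CC.$ In particular, there is $\psi\in\Gh$ with $\psi^{-1}H\psi\subset G.$

Conjugate the $a_i$ and $b_i$ by $\psi^{-1},$ and replace $x_j$ by $\psi^{-1}x_j.$ This gives a solution in which the $a_i,$ the $b_i$ and the series $f_j=x_jc_jx_j^{-1}$ converge. The germs $c_j$ and $f_j$ have finite order, so they are analytically conjugate to the same rotation. In the linearizing coordinates, $x_j$ becomes a series which commutes with this rotation, and so do its Taylor polynomials. Thus $x_j$ can be replaced by a convergent germ with the same $k$-jet, without changing $f_j.$ Conjugating back by the Taylor polynomial of degree $k$ of $\psi,$ we obtain the required solution.\\

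\noindent\emph{End of the proof of Theorem \ref{main}.} The counterexamples are known consequences of the \'Ecalle--Voronin theory (cf. \cite[\S\S3--4]{AO}). There is $f\in G$ which is formally conjugate to $z/(1-z)$ but not reversible in $G.$ The germ $z/(1-z)$ is the product of the involutions $-z$ and $-z/(1-z),$ and every product of two involutions is reversible. So $f$ provides counterexamples in cases (i) and (iii).

There are also germs of level one with no square root in $G_1.$ They have a square root in $\Gh_1.$ They have none of multiplier $-1,$ because the square of such a germ lies in $G_2.$ This provides a counterexample in case (ii).\qed

\section{Proof of Corollaries \ref{realiz} and \ref{factor}.}
The number $6S(f)$ is the Schwarzian derivative of $f$ at the origin, so that $S(fg)=S(f)g'(0)^2+S(g).$ In particular, $S$ is additive on the series of multiplier $\pm1,$ and it vanishes on involutions and on M\"obius maps. For a series $f=z+\xi z^2+\cdots$ of level one, the number $\iota=-S(f)/\xi^2$ is invariant under conjugation. By Lemma \ref{determ}, it determines the formal class of $f.$ The class $\iota=0$ is that of $z/(1-z).$

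\subsection{Realization.}
Part (a) of Corollary \ref{realiz} is Theorem \ref{main} for \eqref{ori} with $\gamma=0.$

In part (b), a conjugate $f_j=z+\xi_jz^2+\cdots$ of $c_j$ has $S(f_j)=-\iota_j\xi_j^2.$ Both $\xi$ and $S$ are additive on $\Gh_1,$ so the condition is necessary. Conversely, choose linear conjugates $f_1,\dots,f_{n-1}$ of $c_1,\dots,c_{n-1}$ with quadratic coefficients $\xi_1,\dots,\xi_{n-1}.$ Then $(f_1\cdots f_{n-1})^{-1}$ has level one and invariant $\iota_n.$ So it is formally conjugate to $c_n,$ and (a) applies.

In part (c), the images of the loops around the cone points have finite order. We discard the trivial ones, and the others are formally conjugate to rotations $c_j.$ The representation is then a solution of \eqref{ori} or \eqref{nori} with coefficients of finite order, and none of the exceptions occurs.\qed

\subsection{Factorization.}
The conditions of Corollary \ref{factor} are necessary, by the additivity of $S,$ the multiplicativity of $f'(0),$ and \eqref{bracket}. We prove that they are sufficient.

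(a) Let $f'(0)=-1$ and $S(f)=0.$ Choose an involution $\tau=-z/(1+bz)$ such that $\tau f$ has level one. Then $\tau f$ is formally conjugate to $z/(1-z),$ so $f$ is a product of three formal involutions. Apply Corollary \ref{realiz}(a) to the four germs $-z,-z,-z,f^{-1}.$ If $f'(0)=1,$ apply the preceding case to $-f.$

(b) We may suppose that $f^2\neq\id.$ Put $r_s=\exp(sz^3\partial/\partial z),$ so that $S(\pm r_s)=s.$ The germs $\pm r_s$ are reversed by $iz,$ and $z/(1-z)$ is reversed by $-z.$ By Corollary \ref{realiz}(a), it suffices to write $f$ as a product of two nontrivial series, each formally conjugate to one of these germs, and not both involutions.

Suppose first that $f$ does not have level two, and put $s=S(f).$ We choose $g\neq\id$ with $g'(0)=f'(0),$ $S(g)=s$ and $g''(0)\neq f''(0),$ as follows.
\begin{itemize}
\item If $f'(0)=-1,$ take a suitable conjugate of $-r_s$ by a map $z/(1+bz).$
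\item If $f'(0)=1$ and $s=0,$ take a suitable M\"obius map of level one.
\item If $f'(0)=1$ and $s\neq0,$ then $f$ has level one. Take $g=r_s.$
\end{itemize}
Then $g^{-1}f$ is formally conjugate to $z/(1-z),$ as required.

Suppose now that $f=\exp X,$ for a formal field $X=sz^3+bz^4+tz^5+\cdots$ with $s\neq0.$ Such a field is formally conjugate to $z^3\partial/\partial z$ if and only if the residue $(b^2-st)/s^3$ of $dz/X$ vanishes (cf. \cite{IY}). This is the case for $X_1=\frac s2z^3+\beta z^4+\frac{2\beta^2}sz^5,$ whatever $\beta.$ We have $f=\exp X_1\circ\exp X_2,$ with $X_2=X-X_1+O(z^6).$ The residue for $X_2$ vanishes when $(b-\beta)^2+\beta^2=st/2,$ and we choose $\beta$ accordingly.

(c) Let $f\in G_{2p+1},$ $f\neq\id,$ and put $\hat b=z+z^{p+1}.$ By Lemma \ref{determ}, $f\hat b=\hat a\hat b\hat a^{-1}$ for some $\hat a\in\Gh_{p+1}.$ So $(\hat a,\hat b,\id)$ is a formal solution of $[a,b]\,xf^{-1}x^{-1}=\id.$ Theorem \ref{main} gives a convergent solution with $a,b\in G_p,$ and then $f=[x^{-1}ax,\,x^{-1}bx].$\qed

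\begin{thebibliography}{99}

\bibitem{AO} P. Ahern and A. G. O'Farrell, Reversible biholomorphic germs. \emph{Comput. Methods Funct. Theory} 9 (2009), 473--484.

\bibitem{Ar} M. Artin, On the solutions of analytic equations. \emph{Invent. Math.} 5 (1968), 277--291.

\bibitem{CCGS} S. Cantat, D. Cerveau, V. Guirardel and J. Souto, Surface groups in the group of germs of analytic diffeomorphisms in one variable. \emph{Enseign. Math.} 66 (2020); arXiv:1909.01581.

\bibitem{CD} D. Cerveau and J. D\'eserti, Algebraic properties of the group of germs of diffeomorphisms. arXiv:2206.09652.

\bibitem{CM} D. Cerveau and R. Moussu, Groupes d'automorphismes de $(\CC,0)$ et \'equations diff\'erentielles $ydy+\cdots=0.$ \emph{Bull. Soc. Math. France} 116 (1988), 459--488.

\bibitem{CE} L. P. Comerford and C. C. Edmunds, Quadratic equations over free groups and free products. \emph{J. Algebra} 68 (1981), 276--297.

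\bibitem{Ec} J. \'Ecalle, Th\'eorie it\'erative: introduction \`a la th\'eorie des invariants holomorphes. \emph{J. Math. Pures Appl.} 54 (1975), 183--258.

\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on Analytic Differential Equations.} Grad. Stud. Math. 86, Amer. Math. Soc., 2008.

\bibitem{Ka} E. Kasner, Infinite groups generated by conformal transformations of period two (involutions and symmetries). \emph{Amer. J. Math.} 38 (1916), 177--184.

\bibitem{LN} A. Lins Neto, Construction of singular holomorphic vector fields and foliations in dimension two. \emph{J. Differential Geom.} 26 (1987), 1--31.

\bibitem{MRR} J.-F. Mattei, J. C. Rebelo and H. Reis, Generic pseudogroups on $(\CC,0)$ and the topology of leaves. \emph{Compos. Math.} 149 (2013), 1401--1430.

\bibitem{Mo} J. Moser, A rapidly convergent iteration method and non-linear differential equations II. \emph{Ann. Scuola Norm. Sup. Pisa} 20 (1966), 499--535.

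\bibitem{Na} I. Nakai, Separatrices for non solvable dynamics on $\CC,0.$ \emph{Ann. Inst. Fourier} 44 (1994), 569--599.

\bibitem{OF} A. G. O'Farrell, Composition of involutive power series, and reversible series. \emph{Comput. Methods Funct. Theory} 8 (2008), 173--193.

\bibitem{OZ} A. G. O'Farrell and D. Zaitsev, Factoring formal maps into reversible or involutive factors. \emph{J. Algebra} 399 (2014), 657--674.

\bibitem{Vo} S. M. Voronin, Analytic classification of germs of conformal mappings $(\CC,0)\to(\CC,0)$ with identity linear part. \emph{Funct. Anal. Appl.} 15 (1981), 1--13.

\end{thebibliography}
\end{document}
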